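# A direct proof of Kasuya's theorem on Hitchin sections of Sasakian 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a closed Sasakian 3-manifold with negative basic first Chern class and trivial CR bundle. Kasuya proved that its basic quadratic differentials parametrize a component of the $SU(1,1)$ character variety, and that this parametrization lifts to $\widetilde{SL_2(\mathbb R)}$. We give a short self-contained proof. It rests on one scalar equation, one variational identity, and one linear computation in a global frame. It needs no non-abelian Hodge correspondence, existence theorem for harmonic maps, Teichmüller theory, orbifolds or Riemann–Roch formula.

## 1. Introduction

### 1.1 The theorem

Let $M$ be a closed connected Sasakian 3-manifold with contact form $\eta$, Reeb field $\xi$ and CR bundle $T^{1,0}$. Assume that
$$c_{1,B}(T^{1,0})=-C[d\eta]\ \text{ with } C>0,\qquad c_1(T^{1,0})=0. \tag{H}$$
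A form $\beta$ is *basic* if $\iota_\xi\beta=\iota_\xi d\beta=0$. Let $Q=H^{1,0}_B(M,T^{1,0*})$ be the space of basic holomorphic quadratic differentials. All dimensions below are real.

A *modification* of the Sasakian structure replaces $\eta$ by $c\eta+\tau$, with $c>0$ constant and $\tau$ basic, and keeps the transverse holomorphic structure $\mathbb C\xi\oplus T^{0,1}$. It does not change $Q$. In [Ka] this is a rescaling followed by an $A^1_B$-deformation. Two structures are *equivalent* if a modification of one is the pull-back of the other by a diffeomorphism homotopic to the identity. Remark 9 explains why the last condition is needed.

We write elements of $\mathfrak g=\mathfrak{su}(1,1)$, and $\mathfrak g$-valued forms, as pairs
$$(a,b)=\begin{pmatrix} ia&b\\ \bar b&-ia\end{pmatrix},\qquad a\text{ real},\ b\text{ complex}.$$
A *standard coframe*, called an $\widetilde{SL_2(\mathbb R)}$-Sasakian structure in [Ka], is a 1-form $A=(\eta,w)$ such that $\eta,w,\bar w$ is a coframe and $dA+A\wedge A=0$. The last equation reads
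$$d\eta=i\,w\wedge\bar w,\qquad dw=-2i\,\eta\wedge w. \tag{1}$$
If $\xi,W,\bar W$ is the dual frame, then $(\mathbb CW,\eta)$ is a Sasakian structure.

Put $\Gamma=\pi_1M$, $P=PSU(1,1)$ and $\widetilde G=\widetilde{SL_2(\mathbb R)}$. Let $G$ be any of $P$, $SU(1,1)$, $\widetilde G$. The group $P$ acts on $G$ by conjugation. Choosing $k$ generators of $\Gamma$ makes $\operatorname{Hom}(\Gamma,G)$ a closed subset of $G^k$.

Fix $y_0\in\widetilde M$. By the Frobenius theorem, a standard coframe $A$ has a unique *developing map* $F:\widetilde M\to G$ with $F^{-1}dF=A$ and $F(y_0)=1$. Its *holonomy* $\rho:\Gamma\to G$ is defined by $F(\gamma y)=\rho(\gamma)F(y)$. Both depend smoothly on parameters and are compatible with the coverings $\widetilde G\to SU(1,1)\to P$.

**Theorem.** *Assume* (H). *Some modification of the Sasakian structure is given by a standard coframe $A_0$. This coframe determines, without further choices, a smooth family of standard coframes $A_q=(\eta_q,w_q)$, $q\in Q$. Their holonomies $\rho_q$ have the following properties.*

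**(a)** *In $\widetilde G$, the representation $\rho_q$ is faithful, discrete and cocompact. In $SU(1,1)$, it is irreducible on $\mathbb C^2$.*

**(b)** *For each $G$, the map*
$$\Phi:Q\times P\to G^k,\qquad \Phi(q,g)=g\rho_qg^{-1},$$
*is a smooth closed embedding. Its image is a connected component of $\operatorname{Hom}(\Gamma,G)$.*

**(c)** *The structures $A_q$ are pairwise inequivalent. The Kodaira–Spencer map at $0$ of their transverse holomorphic structures is an isomorphism.*

**(d)** *The map $q\mapsto[\rho_q]$ is the Hitchin section constructed in* [Ka].

This contains Theorems 1.1–1.3 of [Ka]. Indeed, let $\mathcal C$ be the image of $\Phi$. Since $\Phi$ is $P$-equivariant, $P$ acts freely and properly on the manifold $\mathcal C$, and $q\mapsto[\rho_q]$ is a diffeomorphism onto the quotient manifold $\mathcal C/G$. The proof of (b) shows that $\mathcal C$ is open and closed. By (a), we therefore obtain diffeomorphisms onto connected components
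$$\sigma:Q\to \operatorname{Hom}^s(\Gamma,SU(1,1))/SU(1,1),\qquad \widetilde\sigma:Q\to\mathcal R(\Gamma,\widetilde G)/\widetilde G,$$
and $\widetilde\sigma$ lifts $\sigma$. Here $\operatorname{Hom}^s$ denotes the irreducible representations, and $\mathcal R$ the faithful, discrete, cocompact ones.

### 1.2 Previous proofs

For closed surfaces, the parametrization by quadratic differentials is due to Hitchin [Hi] and Wolf [Wo]. Injectivity was proved earlier by Sampson [Sa]. Orbifold versions are in [NS] and [ALS]. Uniformization of Sasakian 3-manifolds is treated by Belgun [Be]. For the relation between $\mathcal R(\Gamma,\widetilde G)$ and the Teichmüller space of the base orbifold, see [KLR] and [GG].

The Sasakian theorem is due to Kasuya [Ka]. His proof uses the Sasakian non-abelian Hodge correspondence [BK], Corlette's existence theorem [Co], the construction and comparison of several moduli spaces, and a spectral sequence. For the lift it also uses Goldman–Millson theory, an almost-formality theorem, and Weil's openness theorem for lattices.

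One can instead pass to the base orbifold and combine the surface results. Hitchin's route again needs the non-abelian Hodge correspondence. Wolf's route needs harmonic diffeomorphisms to all hyperbolic targets, properness of the energy on Teichmüller space, and the dimensions of both spaces. One must then show that Teichmüller space is a component of the character variety, and pass from the orbifold group to $\Gamma$ and to $\widetilde G$.

### 1.3 What is new

The contribution is the proof, which simplifies these routes in three ways.

1. We only go from $q$ to $\rho_q$, which requires a scalar equation. We never have to find a harmonic map or metric for a given representation.
2. One identity, (8) below, is the source of injectivity, immersivity and properness of $\Phi$. The argument is the same for all three groups, so there is no lifting step.
3. We bound the Zariski tangent space only at $q=0$, where the equations have constant coefficients. Since every $A_q$ can serve as the origin, the representation space is smooth along the image of $\Phi$. Its dimension there is constant by connectedness. This replaces the moduli theory and the dimension formulas.

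The ingredients have classical sources. The scalar equation and its maximum principle appear in [Hi, Wo, Wa, Li], and the form of the coframes is that of [Ka]. Identity (8) is the convexity of energy [Ha] in the moment-map form of [Do, Co]. Bounding $q$ by the energy is an idea from [Wo]. Lemma 7 is a form of the Eichler–Shimura computation, and the use of cocycles is Weil's [We].

Besides the implicit function theorem, we use the following textbook analysis on a closed Riemannian manifold, with $L=\frac12\Delta=\frac12\operatorname{div}\operatorname{grad}$.

* **Sub- and supersolutions** [SY, Ch. V]. Let $H(x,u)$ and $u_-\le u_+$ be smooth, with $Lu_-\ge H(x,u_-)$ and $Lu_+\le H(x,u_+)$. Then $Lu=H(x,u)$ has a smooth solution.
* **Linear scalar theory** [GT]. For smooth $h>0$, the operator $L-h:C^{j+2,1/2}\to C^{j,1/2}$ is invertible. If $Lv=hv$ and $v\le0$ on an open set, then the zero set of $v$ is open (the strong maximum principle).
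* **The Hodge theorem** [Wel, Ch. IV]. Each cohomology class of an elliptic complex has a unique closed and coclosed representative.

## 2. Construction of the family

By (H) there is a complex 1-form $w$ annihilating $\xi$ and $T^{0,1}$, with $d\eta=iw\wedge\bar w$. Let $\xi,W,\bar W$ be the frame dual to $\eta,w,\bar w$. We use the Sasakian metric $\eta^2+2w\bar w$, which the Reeb flow preserves. Its volume form is $\eta\wedge d\eta$, and $*w=-iw\wedge\eta$.

For a real basic function $u$, the form $d^cu=\operatorname{Im}((Wu)w)$ is basic, and
$$du+2i\,d^cu=2(Wu)\,w,\qquad dd^cu=(Lu)\,d\eta. \tag{2}$$
The second formula follows by differentiating $*du=2d^cu\wedge\eta$. For a real 1-form $\theta$, put $D_\theta=d+2i\theta\wedge{}$.

If $\beta$ is a closed 1-form, then $\beta(\xi)\,\eta\wedge d\eta=\beta\wedge d\eta$ is exact. Hence:

**(S)** *If $\beta$ is closed and $\beta(\xi)$ is constant, then $\beta(\xi)=0$.*

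A harmonic 1-form $\beta$ is invariant under the Reeb flow, so $d(\beta(\xi))=0$. By (S), every class in $H^1(M,\mathbb R)$ therefore has a basic representative.

**Lemma 1.** *Let $b\ge0$ and $\kappa$ be smooth basic functions, where $\kappa$ has mean $c>0$. Then*
$$Lu=e^{2u}-be^{-2u}-\kappa$$
*has a unique smooth solution. It is basic and depends smoothly on parameters in $b$.*

*Proof.* Choose $v$ with $Lv=c-\kappa$. For a large constant $N$, the function $v-N$ is a subsolution and $v+N$ is a supersolution. So a solution exists. The right side is strictly increasing in $u$, so evaluating at the extrema of a difference of two solutions gives uniqueness. By uniqueness, $u$ is invariant under the Reeb flow. The linearization $L-2e^{2u}-2be^{-2u}$ is invertible, so the implicit function theorem gives smooth dependence. ∎

**Proposition 2.** *Some modification of the Sasakian structure is given by a standard coframe.*

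*Proof.* The span of $\xi,\bar W$ is involutive, so $dw=(\lambda\eta+\mu\bar w)\wedge w$ for some functions $\lambda,\mu$. Since $d(w\wedge\bar w)=0$, the function $\lambda$ is imaginary. Thus $-2i\theta=\lambda\eta+\mu\bar w-\bar\mu w$ defines a real form $\theta$ with $D_\theta w=0$.

This is the structure equation of the Tanaka–Webster connection $\nabla W=2i\theta\otimes W$, whose Chern form is $-d\theta/\pi$. By (H), with $c=\pi C$, the form $\theta-c\eta$ is the sum of a basic form and a closed form. Hence $\theta=c\eta+\tau+dr$ with $\tau$ basic. Replace $(\theta,w)$ by $(\theta-dr,e^{2ir}w)$, so that $\theta=c\eta+\tau$.

Write $d\theta=\kappa\,d\eta$. The function $\kappa$ is basic, and it has mean $c$ because $\int\eta\wedge d\tau=\int d\eta\wedge\tau=0$. Solve $Lu=e^{2u}-\kappa$ by Lemma 1. By (2), the coframe $(\theta+d^cu,\,e^uw)$ satisfies (1). ∎

From now on $A_0=(\eta,w)$ is an **arbitrary** standard coframe on $M$. The frame, the metric and $Q$ are those of $A_0$. By (1), the fields $\xi,W,\bar W$ are divergence-free, and
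$$[\xi,W]=2iW,\qquad [W,\bar W]=-i\xi,\qquad \Delta=\xi^2+W\bar W+\bar WW. \tag{3}$$
Since $\nabla w=-2i\eta\otimes w$, the elements of $Q$ are the tensors $q=\alpha w^2$ with
$$\xi\alpha=4i\alpha,\qquad \bar W\alpha=0. \tag{4}$$
On functions killed by $\bar W$, (3) gives $\Delta=\xi^2+i\xi$. So $\Delta\alpha=-20\alpha$, and $Q$ is finite-dimensional. Applying the same formula to a local branch of $\log\alpha$ gives $L\log|\alpha|=-2$ wherever $\alpha\ne0$.

For $q=\alpha w^2\in Q$, let $u=u_q$ be the solution of
$$Lu=e^{2u}-|\alpha|^2e^{-2u}-1, \tag{5}$$
and define
$$\eta_q=\eta+d^cu,\qquad w_q=e^uw+e^{-u}\bar\alpha\,\bar w .$$
This family is smooth in $q$. It passes through $A_0$ because $u_0=0$.

**Proposition 3.** *$A_q=(\eta_q,w_q)$ is a standard coframe, and $D_{\eta_q}{*w_q}=0$.*

*Proof.* By (1), (2) and (4),
$$D_{\eta_q}(e^uw)=0,\qquad \overline{D_{\eta_q}(e^{-u}\bar\alpha\bar w)}=e^{-u}(d\alpha-4i\alpha\eta)\wedge w=0 .$$
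Hence $D_{\eta_q}$ kills $w_q$. It also kills $*w_q=-i(e^uw-e^{-u}\bar\alpha\bar w)\wedge\eta$, because $w\wedge d\eta=\bar w\wedge d\eta=0$. By (2) and (5),
$$d\eta_q=(e^{2u}-|\alpha|^2e^{-2u})\,d\eta=i\,w_q\wedge\bar w_q .$$

To see that $A_q$ is a coframe, it remains to show $|\alpha|<e^{2u}$. We may assume $\alpha\not\equiv0$. Where $\alpha\neq0$, the function $v=\log|\alpha|-2u$ satisfies
$$Lv=2e^{2u}(e^{2v}-1).$$
It attains a maximum, where $Lv\le0$. So $v\le0$ everywhere. The equation has the form $Lv=hv$ with $h>0$, so the closed set $\{|\alpha|=e^{2u}\}$ is also open. If it were all of $M$, then (5) would read $Lu=-1$, which is impossible on a closed manifold. So it is empty. ∎

Let $F_q$ and $\rho_q$ be the developing map and holonomy of $A_q$.

**Proof of (a).** The map $F_q:\widetilde M\to\widetilde G$ is a local isometry from the complete metric $\eta_q^2+2w_q\bar w_q$ to a left-invariant metric. It is therefore a covering, hence a diffeomorphism. It turns the deck action into left multiplication by $\rho_q$. So $\rho_q$ is faithful, discrete and cocompact.

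Now take $G=SU(1,1)$, and suppose that $v\in\mathbb C^2$ spans an invariant line. Let $v_1,v_2$ be the components of $F_q^{-1}v$. Then $|v_1|^2-|v_2|^2$ is constant and $v_1,v_2$ have no common zero, so some $v_j$ vanishes nowhere. Deck transformations multiply $v_j$ by constants, so $\beta=dv_j/v_j$ is a closed form on $M$. From $d(F_q^{-1}v)=-A_qF_q^{-1}v$ and $A_q(\xi)=(1,0)$ we get $\beta(\xi)=\pm i$. This contradicts (S). ∎

## 3. The map $\Phi$ is a closed embedding

### 3.1 The variational identity

Let $\langle\cdot,\cdot\rangle$ be the real part of the $L^2$ product for the fixed metric of $A_0$. On pairs, we sum over the two entries. For a $\mathfrak g$-valued 1-form $A=(\theta,\psi)$ and a function $X=(r,s)$, matrix multiplication gives
$$d_AX:=dX+[A,X]=\big(dr+2\operatorname{Im}(\bar s\psi),\ D_\theta s-2ir\psi\big). \tag{6}$$
If $A$ is a standard coframe, then $\psi$ maps each tangent space onto $\mathbb C$. In that case the first entry of (6) shows that
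$$d_A(0,s)=0\ \Longrightarrow\ s=0. \tag{7}$$

For any smooth curve $A_t=(\theta_t,\psi_t)$ and any fixed $s:M\to\mathbb C$, we have
$$\frac{d}{dt}\langle\psi_t,D_{\theta_t}s\rangle
=\langle\dot\psi_t,D_{\theta_t}s\rangle+\langle\psi_t,2is\,\dot\theta_t\rangle
=\langle\dot A_t,\ d_{A_t}(0,s)\rangle. \tag{8}$$
Call $A$ *harmonic* if $\langle\psi,D_\theta s\rangle=0$ for all $s$. By Proposition 3 and Stokes' theorem, every $A_q$ is harmonic.

We will also use the elementary fact that if $A_t=F_t^{-1}dF_t$, then $\dot A_t=d_{A_t}(F_t^{-1}\dot F_t)$.

The group $G$ acts on the unit disc $\mathbb D$ by isometries of $|dz|^2/(1-|z|^2)^2$. An equivariant map $f:\widetilde M\to\mathbb D$ has energy $E(f)=\frac12\int_M|df|^2$. Suppose $f=F\cdot0$ with $F^{-1}dF=(\theta,\psi)$. Then $df$ is a nowhere-zero multiple of $\psi$, the pull-back metric is $\psi\bar\psi$, and $E(f)=\frac12\|\psi\|^2$.

In particular, the surjective map $f_q=F_q\cdot0$ has pull-back metric
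$$w_q\bar w_q=q+(e^{2u}+|\alpha|^2e^{-2u})\,w\bar w+\bar q. \tag{9}$$
This metric determines $q$. Moreover,
$$E(f_q)=\tfrac12\int_M(e^{2u}+|\alpha|^2e^{-2u})\ \ge\ \int_M|\alpha|. \tag{10}$$

**Lemma 4.** *$f_q$ is the unique minimizer of $E$ among smooth $\rho_q$-equivariant maps.*

*Proof.* The map $s\mapsto\exp(0,s)\cdot0$ is a diffeomorphism $\mathbb C\to\mathbb D$. So any equivariant map can be written as $F_qe^S\cdot0$, with $S=(0,s)$ and $s:M\to\mathbb C$.

Put $F_t=F_qe^{tS}$, $A_t=F_t^{-1}dF_t=(\theta_t,\psi_t)$ and $\mathcal E(t)=E(F_t\cdot0)$. Then $\dot A_t=d_{A_t}S$. By (6) and (8),
$$\mathcal E'(t)=\langle\psi_t,D_{\theta_t}s\rangle,\qquad \mathcal E''(t)=\|d_{A_t}S\|^2\ge0 .$$
We have $\mathcal E'(0)=0$ because $A_q$ is harmonic. If $s\not\equiv0$, then $\mathcal E''(0)>0$ by (7), so $\mathcal E(1)>\mathcal E(0)$. ∎

### 3.2 Three consequences

**Proposition 5.** *$\Phi$ is a proper injective immersion, hence a closed embedding.*

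*Proof.* **Injectivity.** If $\Phi(q,g)=\Phi(q',g')$, Lemma 4 gives $gf_q=g'f_{q'}$. Then $q=q'$ by (9), and $g=g'$ because $f_q$ is onto.

**Immersivity.** By equivariance it suffices to work at $(q,1)$. Suppose $d\Phi$ kills $(\dot q,V)\in Q\times\mathfrak g$. Put $F_t=e^{tV}F_{q+t\dot q}$, and let dots denote derivatives at $t=0$. The holonomy of $F_t$ has zero derivative. So $X=F_q^{-1}\dot F$ descends to a function $(r,s)$ on $M$, and $X(y_0)=V$.

Consider the two curves
$$A_{q+t\dot q}\qquad\text{and}\qquad(\eta_q+t\,dr,\ e^{-2itr}w_q).$$
Both consist of harmonic forms; for the second, use $D_{\theta+t\,dr}\circ e^{-2itr}=e^{-2itr}D_\theta$. Their velocities are $d_{A_q}(r,s)$ and $d_{A_q}(r,0)$. By (8), both velocities are orthogonal to their difference $d_{A_q}(0,s)$. So this difference is zero, and $s=0$ by (7).

Now (6) gives $\dot w_q=-2irw_q$. Hence $w_q\bar w_q$ has zero derivative, and $\dot q=0$ by (9). Then $\dot w_q=0$, so $r=0$. Thus $X=0$ and $V=0$.

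**Properness.** Suppose $\rho_n=\Phi(q_n,g_n)$ converges. Choose $\chi\in C_c^\infty(\widetilde M)$ with $\chi\ge0$ and $\sum_{\gamma}\chi(\gamma^{-1}y)=1$. Identify $\mathbb D$ with a sheet of the hyperboloid in $\mathbb R^{2,1}$, on which $G$ acts linearly, and fix a point $o$ on it. The vector
$$\sum_{\gamma\in\Gamma}\chi(\gamma^{-1}y)\,\rho_n(\gamma)o$$
is future timelike. Normalizing it gives a smooth $\rho_n$-equivariant map $\phi_n:\widetilde M\to\mathbb D$.

On a compact fundamental domain only finitely many $\gamma$ contribute, so $\phi_n$ converges there in $C^1$. By (10) and Lemma 4,
$$\int_M|\alpha_n|\le E(g_nf_{q_n})\le E(\phi_n)\le\text{const}.$$
Since $Q$ is finite-dimensional, we may assume $q_n\to q$.

Represent $g_n$ by matrices in $SU(1,1)$, and write $\hat\rho_q$ for the $SU(1,1)$-holonomy. The representations $g_n\hat\rho_{q_n}g_n^{-1}$ converge in $P$. Along a subsequence they therefore converge to some $\hat\rho$, and $g_n/\|g_n\|\to T\ne0$. Then $T\hat\rho_q=\hat\rho\,T$, so $\ker T$ is $\hat\rho_q$-invariant. By (a), $T$ is invertible. Hence
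$$\|g_n\|^{-2}=\det(g_n/\|g_n\|)\to\det T\neq0,$$
and $g_n$ converges along this subsequence. ∎

## 4. The image of $\Phi$ is open

### 4.1 The linear computation at $q=0$

Write $D=D_\eta$, and let $\equiv$ denote equality of complex forms modulo the ideal generated by $w$. By (1), $D$ preserves this ideal and $D^2\equiv0$. Explicitly,
$$Ds\equiv\big((\xi+2i)s\big)\eta+(\bar Ws)\bar w,\qquad
D(p\eta+m\bar w)\equiv\big((\xi+4i)m-\bar Wp\big)\,\eta\wedge\bar w. \tag{11}$$
This complex is elliptic. Indeed, its symbol at a real covector $\zeta\ne0$ is the Koszul complex of the nonzero vector $(\zeta(\xi),\zeta(\bar W))$.

**Lemma 6.** *The map $\alpha w^2\mapsto[\bar\alpha\bar w]$ is a real-linear isomorphism from $Q$ onto the first cohomology of* (11).

*Proof.* The formal adjoints of $\xi$ and $\bar W$ are $-\xi$ and $-W$. By the Hodge theorem, each class has a unique representative $p\eta+m\bar w$ with
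$$(\xi+4i)m=\bar Wp,\qquad (\xi+2i)p=-Wm. \tag{12}$$
By (3), $(\xi+4i)\bar W=\bar W(\xi+2i)$. Hence
$$\|\bar Wp\|^2=\langle(\xi+4i)m,\bar Wp\rangle=\langle Wm,(\xi+2i)p\rangle=-\|Wm\|^2 .$$
So all four terms in (12) vanish. It follows that
$$\|Wp\|^2=\langle[W,\bar W]p,p\rangle=\langle-i\xi p,p\rangle=-2\|p\|^2,$$
and $p=0$. With $p=0$, the equations (12) are exactly (4) for $\alpha=\bar m$. ∎

Since $u_{tq}$ is even in $t$, we have
$$\tfrac{d}{dt}\big|_{t=0}A_{tq}=(0,\bar\alpha\bar w). \tag{13}$$
This form is $d_{A_0}$-closed, because it is tangent to a curve of flat connections.

**Lemma 7.** *Every $d_{A_0}$-closed $\mathfrak g$-valued 1-form on $M$ is cohomologous to one of the forms* (13). *Thus $\dim H^1(M,d_{A_0})\le\dim Q$.*

*Proof.* A form $(a,b)$ is closed when it satisfies the linearization of (1):
$$da=i(b\wedge\bar w+w\wedge\bar b),\qquad Db+2ia\wedge w=0. \tag{14}$$
In particular $Db\equiv0$. By Lemma 6 and (6), after subtracting a form (13) and some $d_{A_0}(0,s)$, we have $b=hw$ for a function $h$. After also subtracting some $d_{A_0}(r,0)=(dr,-2irw)$, we may take $h$ real.

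The second equation in (14) now says that $dh+2ia$ is a multiple of $w$. Taking real and imaginary parts shows that $h$ is basic and $a=d^ch$. By (2), the first equation becomes $Lh=2h$. So $h=0$ and $a=0$. ∎

### 4.2 Proof of (b)

**Step 1: the Zariski tangent space at $\rho_0$.** A finite presentation of $\Gamma$ gives a smooth map $R:G^k\to G^l$ with $\operatorname{Hom}(\Gamma,G)=R^{-1}(1)$. Setting $z=\dot\rho\,\rho_0^{-1}$ identifies $Z=\ker dR_{\rho_0}$ with the space of maps $z:\Gamma\to\mathfrak g$ satisfying
$$z(\gamma\delta)=z(\gamma)+\operatorname{Ad}\rho_0(\gamma)\,z(\delta).$$

Given $z\in Z$, put $Y(y)=\sum_\delta\chi(\delta^{-1}y)z(\delta)$, with $\chi$ as in Section 3. Then $Y(\gamma y)=z(\gamma)+\operatorname{Ad}\rho_0(\gamma)Y(y)$. So
$$B_z=\operatorname{Ad}(F_0^{-1})\,dY=d_{A_0}\big(\operatorname{Ad}(F_0^{-1})Y\big)$$
descends to a $d_{A_0}$-closed form on $M$.

If $B_z=d_{A_0}X$ with $X$ defined on $M$, then $Y-\operatorname{Ad}(F_0)X$ is a constant $V\in\mathfrak g$. In that case $z(\gamma)=V-\operatorname{Ad}\rho_0(\gamma)V$. So the linear map $z\mapsto[B_z]$ has kernel of dimension at most 3, and Lemma 7 gives
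$$\dim Z\le\dim Q+3 .$$

**Step 2: smoothness at $\rho_0$.** In local coordinates centred at $1\in G^l$, choose $3k-\dim Z$ components of $R$ with independent differentials at $\rho_0$. Near $\rho_0$, their zero set $N$ is a submanifold of dimension $\dim Z$ that contains $\operatorname{Hom}(\Gamma,G)$.

By Proposition 5, $\Phi$ immerses a neighbourhood of $(0,1)\in Q\times P$ into $N$. By Step 1, the dimensions must be equal. So the image of $\Phi$ contains a neighbourhood of $\rho_0$ in $N$. Therefore, near $\rho_0$, the set $\operatorname{Hom}(\Gamma,G)$ equals $N$ and is a submanifold of dimension $\dim Q+3$.

**Step 3: moving the origin.** The coframe $A_0$ was arbitrary. By Proposition 3, we may apply Step 2 with $A_q$ in its place, using the metric and quadratic differentials of $A_q$. So $\operatorname{Hom}(\Gamma,G)$ is a submanifold near every $\rho_q$. By conjugation, it is a submanifold near every point of $\mathcal C=\Phi(Q\times P)$.

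Its dimension is locally constant along the connected set $\mathcal C$. It therefore equals $\dim Q+3$ at every point of $\mathcal C$. Thus $\Phi$ is an immersion between manifolds of equal dimension, and $\mathcal C$ is open in $\operatorname{Hom}(\Gamma,G)$. It is closed by Proposition 5, so it is a connected component. ∎

This completes the proof of Theorems 1.1 and 1.2 of [Ka].

## 5. Proof of (c) and (d)

**The Kodaira–Spencer map.** Let $\Theta$ be the sheaf of transversely holomorphic vector fields [GHS]. Trivialize the normal bundle $T_{\mathbb C}M/(\mathbb C\xi\oplus\mathbb C\bar W)$ by $W$. By (3), the complex (11) is the complex of forms along $\xi,\bar W$ with values in this bundle. In a foliated chart $(x,z)$ with frame $\partial_z$, its differential is $d_x+\bar\partial_z$. By the Poincaré and Dolbeault lemmas, it is a fine resolution of $\Theta$. So its first cohomology is $H^1(M,\Theta)$.

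Local branches $z_t$ of $f_{tq}$ are transverse holomorphic coordinates for $A_{tq}$, with $dz_t=\lambda_tw_{tq}$. The Kodaira–Spencer cocycle consists of the differences of the local sections $\dot z\,\partial_z$. By (13), $d\dot z\equiv\lambda_0\bar\alpha\bar w$. Also $\lambda_0\partial_z=W$ in the normal bundle. So, up to the sign convention, the Kodaira–Spencer map is $q\mapsto[\bar\alpha\bar w]$. It is an isomorphism by Lemma 6.

**Inequivalence.** This follows from the injectivity of $\Phi$ for $G=P$ and the "only if" part of the next lemma.

**Lemma 8.** *Two standard coframes $(\eta,w)$ and $(\eta',w')$ define equivalent Sasakian structures if and only if their holonomies in $P$ are conjugate.*

*Proof.* Let $F,F':\widetilde M\to\widetilde G$ be the developing diffeomorphisms. The maps $f=F\cdot0$ and $f'=F'\cdot0$ are surjective submersions with connected fibres. Their differentials are multiples of $w$ and $w'$.

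Modifications preserve the line spanned by $w$. So an equivalence gives a diffeomorphism $\varphi$, homotopic to the identity, such that $\varphi^*w'$ is a multiple of $w$. It has a lift $\widetilde\varphi$ commuting with $\Gamma$. Then $f'\circ\widetilde\varphi=g\circ f$ for a biholomorphism $g$ of $\mathbb D$. This $g\in P$ conjugates the holonomies.

Conversely, suppose the holonomies in $P$ are conjugate. After a left translation of $F'$, the holonomies in $\widetilde G$ differ by a central homomorphism $\gamma\mapsto\exp(\pi n(\gamma),0)$, with $n:\Gamma\to\mathbb Z$. Choose a closed basic form $\beta$ with periods $\pi n(\gamma)$, and write $\beta=dr$ on $\widetilde M$.

Then $F''=F\exp(r,0)$ develops the modification $(\eta+\beta,e^{-2ir}w)$ and has the same holonomy as $F'$. The diffeomorphism $\widetilde\varphi$ defined by $F'\circ\widetilde\varphi=F''$ commutes with $\Gamma$. It descends to a diffeomorphism of $M$ pulling $(\eta',w')$ back to that modification. This diffeomorphism is homotopic to the identity because $\widetilde M\cong\widetilde G$ is contractible. ∎

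By Proposition 2 and Lemma 8, the equivalence classes of Sasakian structures satisfying (H) form a subset of $\operatorname{Hom}(\Gamma,P)/P$. By (b), the map $q\mapsto[A_q]$ is a diffeomorphism onto a connected component of this space. This gives the form of the result stated in the abstract of [Ka].

**Identification with the Hitchin section.** The equation $D_{\eta_q}{*w_q}=0$ says that the standard Hermitian metric on $M\times\mathbb C^2$ is harmonic for the flat connection $d+A_q$. By definition, the diagonal part of $A_q$ gives the holomorphic structure of the associated Higgs bundle. The $(1,0)$-component of the off-diagonal part is the Higgs field.

Change frame by $\operatorname{diag}(e^{u/2},e^{-u/2})$. By (2), the diagonal entries become $\pm(i\eta+(Wu)w)$. Their values on $\xi$ and $\bar W$, and hence the holomorphic structure, do not depend on $q$. The Higgs field becomes
$$\begin{pmatrix}0&1\\ \alpha&0\end{pmatrix}w .$$
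This is the Higgs bundle that defines $\sigma$ in [Ka, §7]. The Hitchin map, normalized as $-\det$, sends it to $q$. This proves (d) and completes the proof of the Theorem. ∎

**Remark 9 (equivalence).** In [Ka], equivalence classes are identified with conjugacy classes of representations. This presupposes a marking, which our definition makes explicit. Without it, inequivalence fails. On the unit tangent bundle of a hyperelliptic surface of genus 3, the involution $\iota$ satisfies $\iota^*A_q=A_{\iota^*q}$ and acts nontrivially on $Q$.

The proof of Lemma 8 also shows that a modification can change the $\widetilde G$-holonomy by a central character. This is why we record equivalence classes in $P$. Neither point affects the statements about $\sigma$ and $\widetilde\sigma$.
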